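\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{even}}

\begin{document}

\title{\bf Rational curves and symplectic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a symplectic circle action with a fixed point on a compact, connected symplectic manifold. We prove that the action is Hamiltonian as soon as one of its reduced spaces is symplectically rationally connected, for instance a toric orbifold, a flag manifold or a Fano threefold. Nothing is assumed about the dimension, the shape of the fixed point set, or the cohomology of the manifold. It follows that an action with a finite, non-empty fixed point set is Hamiltonian if and only if it has a rationally connected reduced space. The proof replaces log-concavity of the Duistermaat--Heckman function by a vanishing theorem: for a non-Hamiltonian action, the Euler class of a free level is zero on every class which carries a non-zero genus zero Gromov--Witten invariant with a point insertion.
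\end{abstract}

\section{Introduction}

Let the circle $S^1=\R/\Z$ act effectively and symplectically on a compact, connected symplectic manifold $(M,\omega)$ of dimension $2n\geq 4$, and let $\xi$ be the generating vector field. The action is \emph{Hamiltonian} if $\iota_\xi\omega$ is exact. This paper gives a criterion, valid in every dimension, under which a fixed point forces the action to be Hamiltonian. The criterion involves only one reduced space.

The question goes back to Frankel \cite{Fr}, who showed that a fixed point suffices for K\"ahler actions. It also suffices if $M$ is a Lefschetz manifold \cite{Ono}, if $\dim M=4$ \cite{Mc}, if the action is semifree with isolated fixed points \cite{TW}, and for torus actions of complexity one \cite{Kim,HK}. It does not suffice in general. McDuff \cite{Mc} found a counterexample in dimension six, and Tolman \cite{To} found one whose fixed points are isolated.

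Beyond these cases, the main tool has been the Duistermaat--Heckman function. For a non-Hamiltonian action this function is periodic, so it cannot be log-concave unless it is constant. In this way Cho, Hwang and Suh \cite{CHS} treated six-manifolds whose reduced spaces have $b^+=1$, and Lin and Pelayo \cite{LP} treated actions of complexity two with a transversal symplectic $2$-torus. Both arguments concern reduced spaces of dimension four. In higher dimensions log-concavity is not known even for Hamiltonian actions with isolated fixed points. We use rational curves in its place.

By a \emph{level} we mean a compact, connected hypersurface $P\subset M$ which contains no fixed point and on which $\iota_\xi\omega$ pulls back to zero. The regular fibers of a real or circle valued momentum map are the standard examples. A level is invariant, and its \emph{reduced space} $X=P/S^1$ is a symplectic orbifold. The level is \emph{free} if the action on $P$ is free, and then $X$ is a manifold.

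\begin{theorem}\label{toric}
Let $\{\varphi_t\}_{t\in\R}$ be a non-constant periodic symplectic flow on a compact, connected symplectic manifold of dimension at least four. Suppose that the flow has an equilibrium point, and that the space of orbits in one of its levels is a symplectic toric orbifold. Then the flow is Hamiltonian.
\end{theorem}

\begin{remark}
The torus in Theorem \ref{toric} acts only on one reduced space. It is not assumed to act on $M$, or on the reduced spaces beyond the nearest critical levels.
\end{remark}

Theorem \ref{toric} is a special case of Theorem \ref{main} below.

\subsection*{Symplectic actions with a rationally connected reduced space}

A compact, connected symplectic manifold $X$ is \emph{(symplectically) rationally connected} if some genus zero Gromov--Witten invariant
\[
\langle \pt,\pt,\gamma_1,\dots,\gamma_l\rangle_A,\qquad \gamma_i\in H^{\ev}(X;\Q),
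\]
is non-zero. Here $\pt$ is the Poincar\'e dual of a point. This property depends only on the deformation class of the symplectic form. The reduced space of a level which is not free is called rationally connected if its standard resolution, recalled in Section \ref{secmain}, is rationally connected.

\begin{theorem}\label{main}
Let the circle act effectively and symplectically on a compact, connected symplectic manifold of dimension at least four. If the action has a fixed point and one of its reduced spaces is rationally connected, then the action is Hamiltonian.
\end{theorem}

McDuff and Salamon asked whether isolated fixed points force an action to be Hamiltonian. Tolman's example shows that they do not, and the next statement identifies what is missing.

\begin{corollary}\label{iff}
For an action as above with a finite, non-empty fixed point set, the following are equivalent: {\rm (i)} the action is Hamiltonian; {\rm (ii)} some reduced space is a toric orbifold; {\rm (iii)} some reduced space is rationally connected.
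\end{corollary}

\subsection*{Euler classes and rational curves}

Theorem \ref{main} rests on the following result, which constrains the free levels of all non-Hamiltonian actions.

\begin{theorem}\label{vanishing}
Suppose that the action is not Hamiltonian. Let $P$ be a free level, let $X=P/S^1$, and let $e\in H^2(X;\Q)$ be the Euler class of $P\to X$. Then the following hold for all homology classes $A$ and all $\gamma,\gamma_1,\dots,\gamma_l\in H^{\ev}(X;\Q)$.
\begin{itemize}
\item[{\rm (a)}] If $\langle \pt,\gamma_1,\dots,\gamma_l\rangle_A\neq 0$, then $e(A)=0$.
\item[{\rm (b)}] $\langle \pt,e\cup\gamma,\gamma_1,\dots,\gamma_l\rangle_A=0$.
\item[{\rm (c)}] If the orbits have finite order in $\pi_1(M)$, in particular if there is a fixed point, then $\langle \pt,\pt,\gamma_1,\dots,\gamma_l\rangle_A=0$.
\end{itemize}
\end{theorem}

By the Duistermaat--Heckman theorem, $e(A)$ is, up to sign, the rate at which the area of $A$ changes with the level. So (a) says that the rational curves counted through a generic point have constant area. It is not enough to observe that this area cannot become negative, because the reduced space changes at every critical level and the curves may disappear there.

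The proof uses several ideas from earlier work. Unrolling a manifold along a non-separating hypersurface and sending a point constraint to infinity is the method of Albers, Bramham and Wendl \cite{ABW,We} for contact hypersurfaces. The description of curves in a $\CP^1$-bundle by loops in cohomology, and of gluing by generating functions, is due to Eliashberg, Givental and Hofer \cite{EGH}. Hu, Li and Ruan \cite{HLR} compared rational curves in different reduced spaces. In \cite{LR2,HR}, rational curves are transported from a divisor to the ambient manifold under positivity assumptions on the normal bundle.

The new step is to use the two sides of the level at the same time. Each side gives a Lagrangian submanifold of a formal loop space on which a certain function is constant. The two Lagrangians meet transversally, so the function has a critical point, and this forces $e(A)=0$. No assumption on the sign of $e$ or on the minimality of $A$ is needed.

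\subsection*{Applications: toric, homogeneous and Fano reduced spaces}

Theorem \ref{main} applies if a smooth reduced space is deformation equivalent to a toric manifold, a coadjoint orbit or a Fano threefold, or if its quantum cohomology is generically semisimple (Proposition \ref{examples}). Rational connectedness cannot be weakened to uniruledness (Example \ref{sharp}). Henigman and Karshon \cite{HK} ask which manifolds are reduced spaces of free actions with contractible orbits. Theorem \ref{vanishing} excludes the rationally connected ones, whether or not the action is free away from the given level.

\paragraph{Structure of the paper.}
Section \ref{pre} collects the facts about momentum maps and Gromov--Witten invariants that we use. Theorem \ref{vanishing} is proved in Section \ref{secvan} and Theorem \ref{main} in Section \ref{secmain}. Section \ref{secex} contains examples and the proofs of Theorem \ref{toric} and Corollary \ref{iff}. Section \ref{remarks} discusses what remains open. The appendix reviews a formula for $\CP^1$-bundles.

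\section{Reduction and Gromov--Witten theory}\label{pre}

Cohomology has rational coefficients unless stated otherwise, and curve classes are taken modulo torsion.

\subsection*{Circle valued momentum maps}

The following is McDuff's construction \cite{Mc}, adapted so as to keep a given level.

\begin{lemma}\label{moment}
Suppose that the action is not Hamiltonian, and let $P$ be a level. After a deformation of $\omega$ through invariant symplectic forms and an equivariant isotopy of $P$, which change $X$ by a symplectic deformation, there is a map $\mu\colon M\to\R/\Z$ with ${\rm d}\mu=\iota_\xi\omega$ and $P=\mu^{-1}(0)$. It lifts to a proper function $H\colon\widetilde M\to\R$ with connected fibers on a connected infinite cyclic cover of $M$.
\end{lemma}

\begin{proof}
The map $H^2(M;\R)\to H^1(M;\R)$ which sends the class of an invariant closed form $\eta$ to $[\iota_\xi\eta]$ is defined over $\Q$. Hence the classes whose image vanishes on $P$ form a rational subspace, and this subspace contains $[\omega]$. Choose a small invariant closed form $\eta$ with class in this subspace such that $[\omega+\eta]$ is rational.

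On an invariant collar of $P$ write $\iota_\xi\omega={\rm d}H_0$ and $\iota_\xi\eta={\rm d}f$, with $H_0|_P=0$ and $f$ small. For $0\leq\lambda\leq 1$, the zero set of $H_0+\lambda f$ is a level for $\omega+\lambda\eta$. This gives the isotopy and the deformation.

Since $\eta$ is small, the action is still not Hamiltonian. The periods of $\iota_\xi(\omega+\eta)$ form a non-zero discrete group, which becomes $\Z$ after rescaling. Integration gives $\mu$ and $H$. The function $H$ is proper and Morse--Bott, and all its indices and coindices are even, so its fibers are connected (see also \cite[Section 2]{HK}). In particular $P$ is a whole fiber of $\mu$.
\end{proof}

\subsection*{Long symplectic cuts}

In the setting of Lemma \ref{moment}, suppose that $P$ is free. Then the action is free on $H^{-1}(j)$ for every integer $j$. For an integer $R\geq 1$, let
\[
N_+=N_+(R)\qquad\text{and}\qquad N_-=N_-(R)
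\]
be obtained from $H^{-1}[0,R]$ and $H^{-1}[-R,0]$ by collapsing the orbits in both boundary components. These symplectic cuts \cite{Le} are compact, connected Hamiltonian $S^1$-manifolds. Each contains $X$ as the divisor $\{H=0\}$, with the reduced form $\omega_X$. The normal bundles of $X$ in $N_+$ and $N_-$ are dual line bundles $L$ and $L^{-1}$. The sign of the Euler class plays no role, and we put $e=c_1(L)$.

The momentum map of $N_\pm$ is a perfect Morse--Bott function \cite{Fr}, and $X$ is one of its extremal sets. Therefore
\begin{equation}\label{onto}
H^*(N_\pm)\longrightarrow H^*(X)\quad\text{is surjective.}
\end{equation}

\begin{lemma}\label{area}
There is $\kappa>0$, independent of $R$, and there are compatible almost complex structures $J$ on $N_\pm(R)$, arbitrary near the two extremal sets, with the following property. If $0\leq r<R$ is an integer, then every compact, connected $J$-holomorphic curve which meets both $\{|H|\leq r\}$ and $\{|H|=R\}$ has area at least $\kappa(R-r)$.
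\end{lemma}

\begin{proof}
Fix a compatible almost complex structure on $M$, and let $J$ be its lift on the region $\frac14\leq|H|\leq R-\frac14$. The curve meets $\{|H|=j+\frac12\}$ for $j=r,\dots,R-1$. By the monotonicity lemma it has area at least $\kappa$ in each slab $j+\frac14<|H|<j+\frac34$. The constant is uniform because these slabs are translates of one another.
\end{proof}

\subsection*{Absolute and relative invariants}

All invariants are of genus zero with connected domains. We use the standard theory of absolute and relative symplectic Gromov--Witten invariants \cite{LR,IP}; see also \cite[Section 3]{HLR}. The invariants are unchanged under deformation. Only finitely many classes of bounded area have non-zero invariants. For $A\neq0$ and $D\in H^2(X)$, the divisor axiom says that
\[
\langle D,\gamma_1,\dots,\gamma_l\rangle_A=D(A)\,\langle\gamma_1,\dots,\gamma_l\rangle_A .
\]

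Let $X$ be a symplectic divisor with normal bundle $L$ in a compact symplectic manifold $N$. We write
\[
\langle t_1,\dots,t_l\mid (k_1,\gamma_1),\dots,(k_r,\gamma_r)\rangle^{N,X}_B
\]
for the relative invariant with interior insertions $t_i\in H^*(N)$ and with ordered contact points of orders $k_j\geq1$ and insertions $\gamma_j\in H^*(X)$. Here $\sum k_j=B\cdot X$.

Let $\pi\colon Y=\mathbb P(L\oplus\C)\to X$ be the projective completion of $L$. It has sections $X_0$ and $X_\infty$ with normal bundles $L$ and $L^{-1}$. We need three further facts.

\medskip\noindent{\bf (R1) Support.}
If a relative invariant is non-zero, then for any admissible $J$ there is a connected $J$-holomorphic curve in class $B$ which meets given cycles dual to the interior insertions. If $r\geq1$, this curve also meets $X$.

\medskip\noindent{\bf (R2) The sum formula \cite{LR,IP}.}
The pair $(N,X)$ is the symplectic sum of $(Y,X_0)$ and $N$ along $X_\infty\cong X$. An invariant of $(N,X)$ in class $B$ is a sum, over decorated trees, of products of invariants of $(Y,X_0\cup X_\infty)$ and of $(N,X)$, one for each vertex.

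Every edge joins a $Y$-vertex to an $N$-vertex. It carries a contact order $k$ and contributes $k$ times the K\"unneth decomposition of the diagonal of $X$. The original contact points lie on $X_0$, and the interior points are distributed among the vertices in all ways. The classes of the vertices add up to $B$ after $Y$ is projected to $X$. Each term is divided by the number of automorphisms of its tree.

An interior insertion $t$ is replaced by $t$ on $N$ and by $\pi^*(t|_X)$ on $Y$. The point class may instead be replaced by $0$ on $N$ and by the point class on $Y$. If all insertions have even degree, then by parity only even classes occur on the edges of a tree.

\medskip\noindent{\bf (R3) The $\CP^1$-bundle.}
Consider an invariant of $(Y,X_0\cup X_\infty)$ in a class which projects to $A$, with contact orders $k_i$ along $X_0$ and $k_j'$ along $X_\infty$. Thus
\begin{equation}\label{balance}
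\sum k_i-\sum k'_j=c_1(L)(A).
\end{equation}
Suppose that all interior insertions are pulled back from $X$.
\begin{itemize}
\item[(i)] The invariant is zero, with one exception. The $k$-fold cover of a fiber, with no interior point and with one contact point on each section, carrying $\gamma$ and $\gamma'$, gives $\frac1k\int_X\gamma\cup\gamma'$.
\item[(ii)] If the point class of $Y$ is added as a further interior insertion, the invariant becomes $\langle\pt,\gamma_1,\dots,\gamma_m\rangle_A$. Here the $\gamma_i$ are all the other insertions, interior and relative, regarded as classes on $X$.
\end{itemize}
This is the formula of \cite[Section 2.9]{EGH}. Its algebraic form is the genus zero case of \cite{JPPZ} together with the rigidification of \cite{MP}. Section \ref{appendix} recalls the argument for a symplectic base and an arbitrary line bundle.

\section{Proof of Theorem \ref{vanishing}}\label{secvan}

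By deformation invariance we may assume that we are in the setting of Lemma \ref{moment}. Fix $a>0$. We work over the ring
\[
\Lambda=\Q[T^\lambda:\lambda\geq0]\big/(T^\lambda:\lambda>a),
\]
so that curves of area greater than $a$ are ignored. For a function of a variable in $H^{\ev}(X)$, the symbol $\nabla$ denotes the gradient with respect to the Poincar\'e pairing $(\,\cdot\,,\cdot\,)$. The coefficient of $s^j$ in a Laurent polynomial is denoted by $[s^j]$.

\subsection*{The point potential and its loop space}

Let $\tau$ be a formal variable in $H^{\ev}(X)$, and put
\[
G(\tau;s)=\sum_A T^{\omega_X(A)}\,s^{e(A)}\sum_{l\geq0}\frac1{l!}\,\langle\pt,\underbrace{\tau,\dots,\tau}_{l}\rangle_A\ \in\ \Lambda[s^{\pm1}][[\tau]].
\]
Since $\pt\cup e=0$, the divisor axiom gives
\begin{equation}\label{divisor}
(\nabla G,e)=s\,\partial_sG.
\end{equation}
Part (a) of the theorem amounts to saying that $G$ does not depend on $s$.

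Introduce formal variables $v=(v_k)_{k\geq1}$ and $w=(w_k)_{k\geq1}$ in $H^{\ev}(X)$, and set
\[
u(s)=\sum_{k\geq1}\big(v_ks^{-k}+w_ks^k\big),\qquad h(\tau,v,w)=[s^0]\,G(\tau+u(s);s).
\]
Taking the constant term imposes exactly the condition (\ref{balance}). So by (R3)(ii), $h$ is the generating function of the invariants of $Y=\mathbb P(L\oplus\C)$ with one point insertion. The variable $v_k$ records contacts of order $k$ with $X_0$, and $w_k$ records those with $X_\infty$. From the definition,
\begin{equation}\label{modes}
\nabla_{v_k}h=[s^k]\,(\nabla G)(\tau+u(s);s),\qquad \nabla_{w_k}h=[s^{-k}]\,(\nabla G)(\tau+u(s);s).
\end{equation}

\subsection*{The two sides of the level}

For a formal variable $t$ in $H^{\ev}(N_+)$, define
\[
F_+(t,v)=\sum_{B,\,l,\,r}\ \sum_{k_1,\dots,k_r}\frac{T^{\omega(B)}}{l!\,r!}\,\big\langle \underbrace{t,\dots,t}_l\ \big|\ (k_1,v_{k_1}),\dots,(k_r,v_{k_r})\big\rangle^{N_+,X}_B.
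\]
Let $Z_+(t,v)$ be the same sum with one extra interior insertion $\pt$. Define $F_-(t,w)$ and $Z_-(t,w)$ in the same way for $(N_-,X)$, with $w$ in place of $v$. Put
\[
W_k(t,v)=k\,\nabla_{v_k}F_+(t,v),\qquad V_k(t,w)=k\,\nabla_{w_k}F_-(t,w).
\]

Only finitely many classes $B$ contribute to these sums. Hence finitely many of the $W_k$ and $V_k$ are non-zero, and each is a polynomial in finitely many of the variables $v_j$ or $w_j$. A curve with a contact point is not constant, so there is $\delta>0$ such that all $W_k$ and $V_k$ are divisible by $T^\delta$. The element $T^\delta$ is nilpotent, so the substitutions below are well defined.

\begin{lemma}\label{glue}
We have
\[
Z_+(t,v)=h\big(t|_X,\,v,\,W(t,v)\big),\qquad Z_-(t,w)=h\big(t|_X,\,V(t,w),\,w\big).
\]
\end{lemma}

\begin{proof}
Apply (R2) to $Z_+$, placing the point insertion on $Y$. Call the vertex which carries it the root. By (R3)(i), every other $Y$-vertex is a fiber cover with one edge and one contact point on $X_0$. Its factor $\frac1k$ cancels the factor $k$ of its edge, so it simply attaches the variable $v_k$ to the adjacent $N_+$-vertex.

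It follows that every $N_+$-vertex is joined to the root, and that all its other contact points carry the variables $v$. The sum over all such vertices joined to the root by an edge of order $k$ is $k\nabla_{v_k}F_+=W_k$. Inserting these sums in the generating function $h$ of the root gives the first formula. The factorials in $h$ and $F_+$ account for the automorphisms of the trees.

For $N_-$ the normal bundle is $L^{-1}$. Its projective completion is $Y$ with the two sections interchanged, so the same argument applies with $v$ and $w$ interchanged.
\end{proof}

So far we have not used the length of the cuts. It enters through the next lemma.

\begin{lemma}\label{far}
If $\kappa R>a$, then $Z_+(t,v)$ is independent of $v$ and $Z_-(t,w)$ is independent of $w$.
\end{lemma}

\begin{proof}
Represent the point class by a point with $|H|=R$. By (R1), a term with a contact point requires a connected curve through this point which meets $X$. By Lemma \ref{area} its area exceeds $a$.
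\end{proof}

\subsection*{A critical loop}

\begin{lemma}\label{critical}
There is a Laurent polynomial $c(s)$, with coefficients in $H^{\ev}(X)\otimes T^\delta\Lambda[[\tau]]$ for some $\delta>0$, such that
\[
y=(\nabla G)(\tau+c(s);s)
\]
is independent of $s$.
\end{lemma}

\begin{proof}
Take $R$ with $\kappa R>a$. By (\ref{onto}) we can choose linear maps $t_\pm\colon H^{\ev}(X)\to H^{\ev}(N_\pm)$ with $t_\pm(\tau)|_X=\tau$. Write $W(v)=W(t_+(\tau),v)$ and $V(w)=V(t_-(\tau),w)$.

The map $v\mapsto V(W(v))$ is a polynomial divisible by $T^\delta$. Iterating it from $v=0$ therefore reaches a fixed point $v^*$ in finitely many steps. Put $w^*=W(v^*)$, so that $v^*=V(w^*)$. Both $v^*$ and $w^*$ are divisible by $T^\delta$ and have finitely many non-zero entries.

By Lemmas \ref{glue} and \ref{far}, the series $h(\tau,v,W(v))$ is independent of $v$, and $h(\tau,V(w),w)$ is independent of $w$. We differentiate both and evaluate at $(v^*,w^*)$:
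\[
\frac{\partial h}{\partial v}=-\frac{\partial h}{\partial w}\,\frac{\partial W}{\partial v},\qquad
\frac{\partial h}{\partial w}=-\frac{\partial h}{\partial v}\,\frac{\partial V}{\partial w}.
\]
The two Jacobian matrices are divisible by $T^\delta$. Substituting each equation into the other repeatedly, we see that the partial derivatives of $h$ at $(v^*,w^*)$ are divisible by every power of $T^\delta$. Hence they vanish.

Now let $c(s)=\sum_k(v_k^*s^{-k}+w_k^*s^k)$. By (\ref{modes}), we have $[s^j]\,y=0$ for every $j\neq0$.
\end{proof}

\subsection*{Last step in the proof of Theorem \ref{vanishing}}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We proceed in three steps.

\medskip\noindent{\bf Step 1.} We prove (a). By the chain rule and (\ref{divisor}),
\[
s\frac{\rm d}{{\rm d}s}\,G(\tau+c(s);s)=\big(y,\ s\,c'(s)\big)+(y,e).
\]
The left side has no constant term in $s$. Neither does the first term on the right, because $y$ is independent of $s$. The last term is itself independent of $s$. Thus $(y,e)=0$, and by (\ref{divisor}) this says that
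\[
(s\,\partial_sG)(\tau+c(s);s)=0.
\]
Since $c$ is divisible by $T^\delta$, the substitution $\tau\mapsto\tau+c(s)$ does not change the term of lowest order in $T$ of a non-zero series. Therefore $s\,\partial_sG=0$.

Write $\tau=\tau_2+\tau'$, where $\tau_2$ is the component of degree two. By the divisor axiom, the contribution of a class $A\neq0$ to $G$ depends on $\tau_2$ through the factor $\exp(\tau_2(A))$. These exponentials are linearly independent, so different classes cannot cancel. As $a$ is arbitrary, all invariants $\langle\pt,\gamma_1,\dots,\gamma_l\rangle_A$ with $e(A)\neq0$ vanish. From now on we write $G=G(\tau)$.

\medskip\noindent{\bf Step 2.} Let $r\geq 0$ be an integer, and let $S$ be a rational cycle of even dimension in the subset $\{H\leq r\}$ of $N_+(R)$. This subset does not depend on $R>r$. Let $\sigma\in H^{\ev}(N_+)$ be the Poincar\'e dual of $S$. Its restriction $\sigma|_X$ does not depend on $R$ either. We claim that
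\begin{equation}\label{kill}
\langle\pt,\sigma|_X,\gamma_1,\dots,\gamma_l\rangle_A=0\quad\text{for all }A,\gamma_1,\dots,\gamma_l.
\end{equation}

By Lemma \ref{glue} and Step 1,
\[
Z_+(t,0)=[s^0]\,G\Big(t|_X+\sum_{k\geq1}W_k(t,0)\,s^k\Big)=G(t|_X).
\]
Choose $R$ with $\kappa(R-r)>a$. The derivative of $Z_+(t,0)$ in the direction $\sigma$ counts curves which meet $S$ and pass through a point with $H=R$. It vanishes by (R1) and Lemma \ref{area}. In view of (\ref{onto}), the derivative of $G$ in the direction $\sigma|_X$ vanishes as well. Separating the classes $A$ as in Step 1, and letting $a$ grow, we obtain (\ref{kill}).

\medskip\noindent{\bf Step 3.} For (b), let $S\subset X$ be a cycle dual to $\gamma$ in $X$. Then $\sigma|_X=e\cup\gamma$, and (\ref{kill}) applies.

For (c), note that the orbits lift to loops in $\widetilde M$, and that some multiple $d\geq1$ of such a loop is null-homotopic there. The homotopy has compact image. After a deck transformation it lies in $H^{-1}(0,r)$ for some integer $r$. This set is connected, so all orbits in it are freely homotopic. The orbits near $H=0$ are the meridians of $X$ in $N_+$.

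Hence $d$ times a meridian bounds a $2$-chain in $\{0<H<r\}$. Closing up this chain with $d$ normal disks gives a $2$-cycle $S\subset\{H\leq r\}$ with $S\cdot X=\pm d$. Then $\sigma|_X=\pm d\cdot\pt$, and (c) follows from (\ref{kill}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

For a free level, Theorem \ref{main} is Theorem \ref{vanishing}(c). We reduce the general case to this one by resolving a finite quotient of $M$.

\subsection*{The standard resolution}

We recall the procedure of Niederkr\"uger and Pasquotto \cite{NP}, in the form in which we need it.

\begin{definition}
A \emph{marked orbifold} is a compact, effective symplectic orbifold together with an embedding of each isotropy group in $S^1$. We require that, in every chart $U/\Gamma$, the embedding of the stabilizer of a point of $U$ is the restriction of the embedding of $\Gamma$.
\end{definition}

A reduced space $P/S^1$ is marked, because its isotropy groups are the stabilizers of the action on $P$. So is the quotient $M/\Z_\ell$ by a finite subgroup of the circle.

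Let $Q$ be a marked orbifold which is not a manifold. Let $k$ be the largest order of an isotropy group, and let $\Sigma$ be the set of points where this order is attained. Then $\Sigma$ is a closed symplectic suborbifold. Choose a compatible complex structure on its normal bundle, and split that bundle as $\nu_1\oplus\dots\oplus\nu_{k-1}$, where $\frac1k\in\Z_k$ acts on $\nu_j$ by $\exp(2\pi{\rm i}j/k)$.

Let an auxiliary circle $K$ act on $\nu_j$ with weight $j$. This extends the action of $\Z_k$. By the symplectic neighborhood theorem, $K/\Z_k$ acts on a neighborhood of $\Sigma$ in $Q$, with a Hamiltonian $f$ which is zero on $\Sigma$ and positive elsewhere. Remove $\{f<\varepsilon\}$ for a small $\varepsilon>0$, and collapse the orbits in $\{f=\varepsilon\}$.

Transversally to $\Sigma$, the result is the reduction of $\C^m\times\C$, at a positive level, by $K$ acting with weights $(j_1,\dots,j_m,-k)$, where $0<j_i<k$. The exceptional divisor is a bundle of weighted projective spaces over $\Sigma$. The isotropy groups along it are subgroups of $K$ of order less than $k$, and their inclusions in $K$ extend the marking. Thus we obtain a marked orbifold whose isotropy groups all have order less than $k$. After finitely many steps we reach a compact symplectic manifold $\widehat Q$, the \emph{standard resolution} of $Q$.

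\begin{lemma}\label{resolution}
Up to symplectic deformation, $\widehat Q$ depends only on the deformation class of the marked orbifold $Q$. If a torus acts symplectically on $Q$, the resolution can be made equivariant, and a momentum map on $Q$ induces one on $\widehat Q$.
\end{lemma}

\begin{proof}
The choices made in one step are a compatible complex structure and a unitary connection on the normal bundle, a symplectic tubular neighborhood, and a small number $\varepsilon$. As for ordinary symplectic blow-ups, Moser's argument joins any two sets of choices by a path, and it does so in families. This proves the first claim.

All the choices can be made invariant under a torus. The torus then preserves $f$, so its momentum map, real or circle valued, is $K$-invariant. Both the action and the momentum map descend to the cut.
\end{proof}

\subsection*{Making a level free}

\begin{lemma}\label{free}
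In the setting of Lemma \ref{moment}, suppose that the action has a fixed point. Then there is a compact, connected symplectic manifold $M'$ with a non-Hamiltonian symplectic circle action which has a fixed point, and which has a free level with reduced space $\widehat X$.
\end{lemma}

\begin{proof}
Let $\ell$ be a common multiple of the orders of the stabilizers on $P$, and let $Q=M/\Z_\ell$. Let $M'$ be an equivariant standard resolution of $Q$. The group $\Z_\ell$ acts trivially on it, so the circle $C=S^1/\Z_\ell$ acts. The map $\mu$ induces a circle valued map $\mu'$ on $M'$, which is a momentum map up to a constant factor. At each step we take $\varepsilon$ sufficiently small.

There is a loop in $M$ on which $\mu$ has non-zero degree. It can be chosen to avoid the points with non-trivial stabilizer, since these lie in finitely many submanifolds of codimension at least two. The resolution does not touch the image of this loop, so the action on $M'$ is not Hamiltonian.

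A fixed point outside $\Sigma$ survives a step. A fixed point in $\Sigma$ is replaced by a weighted projective space with a linear circle action, and this has a fixed point. So the action on $M'$ has a fixed point.

By the choice of $\ell$, the circle $C$ acts freely on the underlying space of $Q$ near $\mu=0$. Each exceptional divisor maps equivariantly to its center $\Sigma$, so the action remains free near the zero level after each step. Thus $(\mu')^{-1}(0)$ is a principal $C$-bundle over its reduced space.

It remains to identify that reduced space. The reduction of $Q$ at $0$ is the marked orbifold $X$. Consider one step of the resolution. If $\Sigma$ misses the zero level, the step does not change the reduced space. Otherwise, $\Sigma$ reduces to the set of points of maximal isotropy in the reduced space, and the two sets have the same normal representations. The auxiliary action commutes with $C$, so it descends to an auxiliary action of the kind used above. Since reductions by commuting circles commute, the new reduced space is obtained from the old one by one step of the standard resolution. At the end we obtain $\widehat X$.
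\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the action is not Hamiltonian, and let $X$ be a rationally connected reduced space. By Lemmas \ref{moment} and \ref{resolution}, we may assume that $X$ is the reduction at $0$ of a circle valued momentum map. Apply Theorem \ref{vanishing}(c) to the manifold $M'$ of Lemma \ref{free}. It shows that every invariant of $\widehat X$ with two point insertions vanishes. This contradicts the rational connectedness of $X$.
\end{proof}

\section{Examples and consequences of the main results}\label{secex}

\subsection*{Applications of Theorems \ref{main} and \ref{vanishing}}

\begin{proposition}\label{examples}
A compact, connected symplectic manifold $X$ of positive dimension is rationally connected if it is deformation equivalent to one of the following:
\begin{itemize}
\item[{\rm (1)}] a manifold whose even big quantum cohomology is generically semisimple;
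\item[{\rm (2)}] a symplectic toric manifold;
\item[{\rm (3)}] a coadjoint orbit of a compact Lie group;
\item[{\rm (4)}] a Fano threefold.
\end{itemize}
\end{proposition}

\begin{proof}
The structure constants of the big quantum square $\pt*\pt$ are the invariants with two point insertions. So it suffices to show that $\pt*\pt\neq0$. This holds in case (1), because a semisimple commutative algebra has no non-zero nilpotent elements. Smooth projective toric varieties satisfy (1), by Iritani \cite{Ir}. In case (3), the quantum product of any two Schubert classes is non-zero, by Fulton and Woodward \cite{FW}. Case (4) is a theorem of Tian \cite{Ti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
After rescaling time, the flow is an effective circle action. By Lemma \ref{resolution}, the standard resolution of a toric orbifold can be taken to be a toric manifold. It is rationally connected by Proposition \ref{examples}, so Theorem \ref{main} applies.
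\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If the action is Hamiltonian, the minimum of the momentum map is an isolated fixed point. By the equivariant Darboux theorem the nearby reduced spaces are weighted projective spaces, so (i) implies (ii). We have just seen that (ii) implies (iii). Finally, (iii) implies (i) by Theorem \ref{main}.
\end{proof}

For a free level, the fixed point is often not needed.

\begin{corollary}\label{dichotomy}
Suppose that the action has a free level with a rationally connected reduced space. Then exactly one of the following holds.
\begin{itemize}
\item[{\rm (1)}] The action is Hamiltonian.
\item[{\rm (2)}] The action is locally free, its orbits have infinite order in $\pi_1(M)$, and the Euler class of the level is torsion.
\end{itemize}
\end{corollary}

\begin{proof}
A Hamiltonian action has fixed points, so the two cases exclude each other. Suppose that the action is not Hamiltonian. By Theorem \ref{vanishing}(c) the orbits have infinite order, and so there are no fixed points. If $e\neq0$ in rational cohomology, then $\pt=e\cup\gamma$ for some $\gamma$, by Poincar\'e duality. This contradicts Theorem \ref{vanishing}(b).
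\end{proof}

\subsection*{Examples}

\begin{example}
Case (2) of Corollary \ref{dichotomy} occurs for $M=X\times T^2$, with the circle translating the second factor.
\end{example}

\begin{example}
Let $M_0$ be a compact symplectic toric manifold of dimension at least four, and let $U$ be an invariant neighborhood of a regular level of a circle subgroup. Suppose that a compact, connected symplectic $S^1$-manifold with a fixed point contains an equivariant symplectic copy of $U$. Then its action is Hamiltonian, by Theorem \ref{toric}. So no surgery on $M_0$ which leaves one level intact can produce a counterexample to Frankel's theorem, however many fixed components it adds or removes elsewhere.
\end{example}

\begin{example}\label{sharp}
Let $M_1$ be McDuff's non-Hamiltonian manifold \cite{Mc}, and let $X_1$ be the reduced space of one of its free levels. Let the circle act on $M_1\times\CP^k$, $k\geq1$, through the first factor. This action has fixed points and is not Hamiltonian. The reduced space $X_1\times\CP^k$ is uniruled by the lines in the second factor. Thus one point insertion is not enough in Theorem \ref{main}. The Euler class comes from $X_1$ and vanishes on the lines, as Theorem \ref{vanishing}(a) requires.
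\end{example}

\section{Final remarks}\label{remarks}

\subsection*{Comparison with log-concavity}

In \cite{CHS,LP}, one shows that the volumes of all the reduced spaces form a log-concave function, and periodicity then forces this function to be constant. Here we examine one reduced space only. The effect of all the critical levels is collected in the series $F_\pm$, which never have to be computed. We use only that they are small away from the constant maps, and that a curve of bounded area cannot cross many periods.

\subsection*{What remains open}

Theorem \ref{main} does not contain the results of \cite{Mc,CHS,LP}, since these allow reduced spaces of positive genus or with infinite fundamental group. It is natural to ask whether a fixed point forces the action to be Hamiltonian when a reduced space fibers over a Riemann surface with rationally connected fibers. Example \ref{sharp} shows that the base cannot have real dimension four. Theorem \ref{vanishing} controls the Euler class along the fibers, but it says nothing about the base.

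Our method also does not decide whether a Hamiltonian circle action with isolated fixed points has a log-concave Duistermaat--Heckman function. Nor does it settle the related questions of Karshon and Tolman on the hard Lefschetz property and on unimodality, for which we refer to \cite{Cho}.

\section{Appendix: curves in a $\CP^1$-bundle}\label{appendix}

We review the argument for (R3), to make clear that it requires neither an integrable complex structure on $X$ nor any positivity of $L$.

Fix an almost complex structure on $X$ and a unitary connection on $L$. They define an almost complex structure on $Y$ for which $\pi$, the two sections and the $\C^*$-action are holomorphic. Projecting and stabilizing gives a map from the relative moduli space of $Y$ to $\overline{\mathcal M}_{0,m}(X,A)$, where $m$ is the total number of marked points. The only case in which the latter space is not defined is the fiber cover in (R3)(i). There the relative moduli space is $X$ with automorphism group $\Z_k$, which gives the stated value.

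Let $\phi\colon\CP^1\to X$ be a smooth map. The connection makes $\phi^*L$ a holomorphic line bundle. A lift of $\phi$ to $Y$ which is holomorphic in the fiber direction, and which has the prescribed contacts, is a meromorphic section of $\phi^*L$ with a prescribed divisor. By (\ref{balance}) such a section exists, and it is unique up to $\C^*$.

The vertical part of the linearized equation is $\bar\partial$ on the trivial line bundle. This operator is surjective on every genus zero curve, smooth or nodal. Hence obstruction spaces and perturbations for $\overline{\mathcal M}_{0,m}(X,A)$, lifted horizontally, also serve for the relative moduli space. The perturbed curves in $Y$ are exactly the lifts of the perturbed curves in $X$. The real virtual dimension for $Y$ is two more than that for $X$.

In (R3)(i), all constraints are pulled back from $X$, and their total codimension is the virtual dimension for $Y$. The corresponding problem in $X$ has dimension $-2$. It has no perturbed solutions, so neither does the problem in $Y$.

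In (R3)(ii), represent the point class by a point $p\in Y\setminus(X_0\cup X_\infty)$. The problem in $X$, with the constraint $\pi(p)$, has dimension zero. Its perturbed solutions are finite in number and have smooth domains. Each has exactly one lift which sends the marked point to $p$. This lift is transverse and has the same sign, since the vertical problem is complex linear. There are no degenerate lifts: a fiber component through $p$ would lie in a bubble tree containing both the marked point and a contact point, and this tree would survive stabilization. So the two invariants agree.

\end{document}
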